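# Classical Open Systems coupled to Quartic Baths: Exact Noise Spectrum and the Markovian Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A harmonic bath gives white noise when its spectral density is Ohmic. For a quartic bath, Bhadra, Santra and Banerjee argued at first order in the nonlinearity that a super-Ohmic correction is needed. Here the problem is treated at arbitrary nonlinearity. First, under a mild moment condition, we show that the noise spectrum in any temperature window determines the joint distribution of the frequencies and anharmonicities of the modes, and we give an inversion formula. It follows that a quartic bath is Markovian over a range of temperatures if and only if it is Ohmic and its dimensionless anharmonicity is distributed independently of frequency. No super-Ohmic correction achieves this. In a second part, power-law baths are studied at a single temperature. A unique super-Ohmic density then gives exactly white noise on a band, and its first-order coefficient is corrected. For steep profiles the band cannot be the whole axis. If the quartic coefficient is bounded below, the static friction vanishes for every choice of couplings.

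## I. INTRODUCTION

Eliminating the environment from the motion of a probe of mass $M$ leads to a Generalised Langevin Equation (GLE) [1, 2],

$$M\ddot X+V'(X)+M\int_0^t\gamma(t-t')\dot X(t')\,dt'=\Gamma(t).\tag{1}$$

Its kernel and noise are tied by the Fluctuation-Dissipation Relation [3]. With $k_B=1$,

$$\langle\Gamma(t)\Gamma(t')\rangle=MT\,\gamma(t-t').\tag{2}$$

For a harmonic bath the kernel is independent of temperature and is equivalent to the spectral density $S(\omega)$. The Markovian limit then simply means $S\propto\omega$.

For anharmonic baths the forward problem, from bath to kernel, is well understood. Makri [4] showed that if the coupling is spread over infinitely many independent modes, the bath acts as a harmonic one with a temperature-dependent effective spectral density. Damezin *et al.* [5] have recently worked out this density for quantum anharmonic environments. Kupferman and Stuart [6] applied linear response to classical nonlinear heat baths. The canonical spectrum of a single undamped quartic oscillator has long been known [7–9].

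The inverse problem asks which nonlinear bath produces a given kernel, and in particular a memoryless one. It was taken up by Bhadra, Santra and Banerjee [10], using the expansion of Ref. [11]. For modes with $b/m^2=A\omega^{4+\kappa}$ and $\kappa>0$, they concluded that white noise requires a relative correction $6AT\omega^\kappa$ to the Ohmic density. Their calculation is of first order, holds at a fixed temperature, and keeps every mode at its bare frequency. We know of no later treatment of this question.

In the first part of this paper we solve the inverse problem without expanding in the nonlinearity. Equipartition and the stiffening of the spring imply that heating a quartic mode conserves its spectral weight and can only move that weight upwards in frequency. This gives a convolution equation with a positive kernel, which can be inverted exactly. We obtain a uniqueness theorem (Result 1), the classification of all Markovian quartic baths (Result 2), and a criterion for static friction (Result 3).

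In a second part we return to the power-law baths of Ref. [10] and determine when the super-Ohmic correction works (Results 4–7). A summary and an Appendix follow.

As in Ref. [10], the coupling to each mode is weak. The noise is therefore the force exerted by the freely evolving thermal bath, and the kernel is defined by Eq. (2). No further approximation is made. The letters $C$ and $c$ denote positive constants.

## II. NOISE SPECTRUM AND THE MARKOVIAN LIMIT

### A. From a single mode to the spectrum of the bath

The bath and the noise are

$$H_R=\sum_\mu\Big[\frac{p_\mu^2}{2m_\mu}+\frac12m_\mu\omega_\mu^2q_\mu^2+b_\mu q_\mu^4\Big],\qquad \Gamma(t)=\sum_\mu C_\mu q_\mu(t),\tag{3}$$

with $\omega_\mu>0$ and $b_\mu\ge0$. The anharmonicity of a mode is measured by

$$\theta=\frac{b}{m^2\omega^4},\qquad g=\theta T .$$

Measure time in units of $1/\omega$ and energy in units of $1/\theta$. A mode then has energy $u=\frac12p^2+\frac12q^2+q^4$ and Boltzmann factor $e^{-u/g}$.

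Its orbits are Jacobi cn functions [12]. Their modulus, frequency and action are

$$k^2=\tfrac12\big[1-(1+16u)^{-1/2}\big],\qquad f(u)=\frac{\pi(1+16u)^{1/4}}{2K(k)},\qquad I(u)=\int_0^u\frac{du'}{f(u')}.\tag{4}$$

Let $Q=e^{-\pi K'/K}$ be the nome. By the Fourier series of cn, only odd harmonics $n$ occur, and they carry fractions

$$w_n(u)\propto \frac{n^2Q^n}{(1+Q^n)^2},\qquad \sum_{n\ \rm odd}w_n=1,\tag{5}$$

of the mean kinetic energy.

The orbit average of $p^2$ is $If$, and $f\,dI=du$. We therefore draw $(u,n)$ from the probability distribution

$$\frac{I(u)e^{-u/g}\,du}{Z(g)}\;w_n(u),\qquad Z(g)=\int_0^\infty I(u)e^{-u/g}du,\tag{6}$$

and define $Y_g=nf(u)$, with $Y_0=1$. Equipartition fixes the normalisation of the velocity correlation:

$$\langle\dot q(t)\dot q(0)\rangle=\frac Tm\,\mathbb E\cos(\omega Y_gt).$$

Since $q$ has zero mean on every orbit, the position correlation follows on dividing each Fourier component by $(\omega Y_g)^2$. This is the known single-oscillator spectrum [7–9] in a convenient form.

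The following properties are proved in Appendix A.

**(P1)** We have $Y_g\ge1$, $\mathbb E\ln Y_g\le Cg$ and $\mathbb EY_g\le C(1+g)^{1/4}$. The law of $Y_g$ is continuous in $g\ge0$. For each $x>1$, $\Pr(Y_g\le x)$ is strictly decreasing in $g$.

**(P2)** For $g\ge1$ and all $x>0$, $\Pr(Y_g\le x)\le Cx^7g^{-7/4}$. If also $x\ge2$, then $\Pr(Y_g\le x)\ge c\min(1,x^7g^{-7/4})$. As $g\to\infty$, $g^{-1/4}Y_g$ converges in law to a variable $Y_\infty$.

**(P3)** As a function of $\beta=1/T$, $\Pr(Y_{\theta T}\le x)$ is analytic in the sector $|{\rm Im}\,\beta|<\frac14{\rm Re}\,\beta$. There it is bounded by 2, for all $\theta$ and $x$.

The whole bath is described by the coupling measure

$$\sigma=\frac{\pi}{2M}\sum_\mu\frac{C_\mu^2}{m_\mu}\,\delta_{(\omega_\mu,\theta_\mu)} .$$

In the continuum limit, $\sigma$ is an arbitrary positive measure on $\omega>0$, $\theta\ge0$. Its frequency marginal is $\omega S(\omega)\,d\omega/M$, where $S$ is the usual bare spectral density. Modes of the same frequency may have different anharmonicities.

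Write $\gamma(t)=\frac2\pi\int_0^\infty\tilde\gamma(\nu,T)\cos\nu t\,d\nu$. Equation (2) then gives

$$G(\nu,T)\equiv\int_0^\nu\nu'^2\,\tilde\gamma(\nu',T)\,d\nu'=\int \Pr(\omega Y_{\theta T}\le\nu)\,d\sigma .\tag{7}$$

Only modes with $\omega\le\nu$ contribute. We call the noise *white on the band* $(0,\nu_c)$ if $\tilde\gamma$ equals a positive constant $\gamma(T)$ there, that is, if $G=\gamma(T)\nu^3/3$. The case $\nu_c=\infty$ is the strictly memoryless kernel.

### B. Recovering the bath from its noise

Throughout, $\mathcal T$ is a set of temperatures with an accumulation point in $(0,\infty)$, for example an arbitrarily short interval. We assume that for some $0<a<1$,

$$\int_{\omega\le\nu}(1+\theta^a)\,d\sigma<\infty\qquad\text{for all }\nu<\nu_c.\tag{8}$$

Every finite bath satisfies this condition. So does every Ohmic bath with bounded $b/m^2$, for $a<3/4$.

Suppose that $G(\nu,T)$ is known for $\nu<\nu_c$ and $T\in\mathcal T$. By (P3) and the finiteness of

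$$G_0(\nu)\equiv\sigma(\omega\le\nu),$$

$G$ is analytic in $T$. It is therefore known for all $T>0$.

By (P1), $G(\nu,T)\to G_0(\nu)$ as $T\to0$ at every continuity point of $G_0$. Since $G_0$ is right-continuous, it is known too. These two steps use only $G_0<\infty$.

The weight that heating has carried past the frequency $\nu$ is

$$J(\nu,T)=G_0(\nu)-G(\nu,T)=\int_{\omega\le\nu}\Pr(\omega Y_{\theta T}>\nu)\,d\sigma\ \ge0 .\tag{9}$$

Take its Mellin transform in temperature, for $0<\tau<a$. All integrands are nonnegative, so the integrals may be interchanged:

$$\hat J_\tau(\nu)\equiv\int_0^\infty J(\nu,T)\frac{dT}{T^{1+\tau}}=\int_{\omega\le\nu}\theta^\tau N_\tau\Big(\ln\frac\nu\omega\Big)d\sigma,\qquad N_\tau(y)=\int_0^\infty\Pr(\ln Y_g>y)\frac{dg}{g^{1+\tau}}.\tag{10}$$

This is a convolution in $\ln\nu$. The Laplace transform of $N_\tau$ is $\psi_\tau(p)/p$, where

$$\psi_\tau(p)=\int_0^\infty\big(1-\mathbb EY_g^{-p}\big)\frac{dg}{g^{1+\tau}} .\tag{11}$$

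The integral converges because $1-\mathbb EY_g^{-p}\le\min(1,Cpg)$. Since $Y_g\ge1$, the function $\psi_\tau$ is positive and has a completely monotone derivative.

We now use a standard theorem [13]: the reciprocal of such a function is the Laplace transform of a positive measure on $[0,\infty)$. Call this measure $U_\tau$, so that

$$\int e^{-py}\,U_\tau(dy)=\frac1{\psi_\tau(p)} .$$

Then $U_\tau*N_\tau$ has Laplace transform $1/p$, and hence equals 1 for almost every $y>0$. This identity is familiar from the theory of subordinators [14].

Convolving Eq. (10) with $U_\tau$, and again interchanging nonnegative integrals, we find for almost every $\nu<\nu_c$

$$\boxed{\ \int_{\omega\le\nu}\theta^\tau\,d\sigma=\int_{[0,\infty)}\hat J_\tau(\nu e^{-y})\,U_\tau(dy)\ }\tag{12}$$

The left side is right-continuous in $\nu$, so it is determined for every $\nu<\nu_c$. As a function of $\tau\in(0,a)$ it is a convergent two-sided Laplace transform in $\ln\theta$. It therefore determines $\sigma(\omega\le\nu,\,d\theta)$ on $\theta>0$. The remaining mass, at $\theta=0$, follows from $G_0(\nu)$. We have proved the following.

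**Result 1.** *Under condition (8), the noise spectrum on the band $(0,\nu_c)$ at the temperatures in $\mathcal T$ determines $\sigma$ uniquely on $\omega<\nu_c$, through Eq. (12).*

The measure $U_\tau$ is universal: it does not depend on the bath. Because it is positive, a uniform relative error in $J$ produces at most the same relative error in the moments (12).

### C. Which baths are Markovian

Suppose that the noise is white on the band for each $T\in\mathcal T$. By analyticity, $G(\nu,T)/\nu^3$ is independent of $\nu$ for all $T>0$. Letting $T\to0$ gives $G_0=\gamma_0\nu^3/3$, so the bare density is Ohmic.

Both $J$ and $\hat J_\tau$ are then proportional to $\nu^3$. By Eq. (12), so is $\int_{\omega\le\nu}\theta^\tau d\sigma$ for every $\tau\in(0,a)$. Hence the measure $\nu^{-3}\sigma(\omega\le\nu,d\theta)$ does not depend on $\nu$. On the band, therefore,

$$d\sigma=\gamma_0\,\omega^2d\omega\;\Pi(d\theta)\tag{13}$$

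for some probability distribution $\Pi$.

Conversely, insert Eq. (13) into Eq. (7) and integrate over $\omega\le\nu/Y$. This gives $G=\gamma(T)\nu^3/3$ at every temperature, with

$$\gamma(T)=\gamma_0\int\Phi(\theta T)\,\Pi(d\theta),\qquad\Phi(g)=\mathbb E\,Y_g^{-3}.\tag{14}$$

**Result 2.** *Under condition (8), the noise is white on a band for all $T\in\mathcal T$ if and only if, on that band, $S(\omega)=M\gamma_0\omega$ and the distribution of $b/(m^2\omega^4)$ is independent of $\omega$. The noise is then white on the band at all temperatures, with the friction (14).*

If $b$ and $m$ are arbitrary functions of $\omega$, as in Ref. [10], the only solution is $b/m^2=A\omega^4$ with an Ohmic $S$.

By (P1), $\Phi$ is strictly decreasing. Thus the friction of every Markovian quartic bath falls with temperature, unless all modes in the band are harmonic. Appendix A gives

$$\Phi(g)=1-18g+O(g^2)\quad(g\to0),\qquad\Phi(g)\sim\Phi_\infty\,g^{-3/4}\quad(g\to\infty),\tag{15}$$

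with an explicit constant $\Phi_\infty$.

No finite set of temperatures $T_1,\dots,T_N$ can replace $\mathcal T$. To see this, choose distinct $\theta_0,\dots,\theta_N>0$. The $N$ linear equations

$$\sum_{j=0}^N c_j\,\mathbb E\,Y_{\theta_jT_l}^{-3-i}=0,\qquad l=1,\dots,N,$$

have a nonzero complex solution with $|c_j|\le1$. The positive measure

$$\sum_j\big[1+{\rm Re}(c_j\omega^{i})\big]\,\omega^2d\omega\;\delta_{\theta_j}$$

is not of the form (13). By Eq. (7), it nevertheless gives white noise on the whole axis at each $T_l$.

### D. Static friction and velocity correlations

For a free probe with a thermal initial velocity, Eq. (1) gives

$$\int_0^\infty e^{-zt}\langle\dot X(t)\dot X(0)\rangle\,dt=\frac{T/M}{z+\hat\gamma(z)},\qquad\hat\gamma(z)=\frac2\pi\int\frac{z\,dG(\nu)}{\nu^2(z^2+\nu^2)} .\tag{16}$$

For the baths (13) with $\nu_c=\infty$, the velocity correlation is exactly $(T/M)e^{-\gamma(T)|t|}$. For a single value $\theta>0$, the diffusion coefficient $T/M\gamma(T)$ crosses over from growth as $T$ to growth as $T^{7/4}$.

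Normal diffusion needs less than an exactly flat band. It suffices that the *static friction*

$$\gamma_s(T)=\lim_{\nu\to0}\frac{3G(\nu,T)}{\nu^3}$$

exists and is positive. Integration by parts in Eq. (16) then gives $\hat\gamma(0^+)=\gamma_s$.

Assume that $\int_{\omega\le\nu}(1+\theta^a)\,d\sigma\le C\nu^3$ for small $\nu$. Let $\sigma_\epsilon$ be the image of $\epsilon^{-3}\sigma$ under $\omega\mapsto\omega/\epsilon$, restricted to $\omega\le2$. These measures are bounded and tight. For $\nu<2$ their cumulative spectra are $\epsilon^{-3}G(\epsilon\nu,T)$.

By (P1), $\mathbb E\phi(\omega Y_{\theta T})$ is bounded and continuous in $(\omega,\theta)$ for every continuous $\phi$ with compact support in $[0,2)$. The spectra therefore pass to weak limits.

If $\gamma_s(T)$ exists on $\mathcal T$, every limit point of $\sigma_\epsilon$ satisfies (8) and has $G=\gamma_s(T)\nu^3/3$ on $\mathcal T$. By Results 1 and 2, all limit points equal one and the same measure (13), with $\gamma_0=0$ allowed.

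Conversely, suppose that $3\nu^{-3}\sigma(\omega\le\nu,d\theta)$ converges weakly. Then $\sigma_\epsilon$ converges to a measure (13), and its spectra converge with it.

**Result 3.** *Under the bound just assumed, $\gamma_s(T)$ exists for all $T\in\mathcal T$ if and only if $3\nu^{-3}\sigma(\omega\le\nu,d\theta)$ has a weak limit $\gamma_0\Pi(d\theta)$ as $\nu\to0$. It is then given by Eq. (14) at every temperature.*

## III. POWER-LAW BATHS AND SUPER-OHMIC CORRECTIONS

### A. Some opening remarks

We now take the profile of Ref. [10],

$$\theta=A\omega^\kappa,\qquad g(\omega)=AT\omega^\kappa,\qquad A>0,\tag{17}$$

and allow $S$ to be any positive measure. Condition (8) is no longer assumed.

By (P1), a mode radiates mainly below a fixed multiple of its thermal frequency $W=\omega(1+g)^{1/4}$. For $\kappa>-4$, $W\to0$ as $\omega\to0$. Hence $\Pr(\omega Y_g\le\nu')$ is bounded below on $0<\omega\le\nu$ whenever $\nu<\nu'$. It follows that $G_0$ is finite on any band where $G$ is finite.

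The case $\kappa\le-4$ is treated in Section III E, where it is shown never to give white noise.

### B. More than one temperature

Let $\kappa>-4$, and suppose that the noise is white on a band for all $T\in\mathcal T$. The first two steps of Section II B need only $G_0<\infty$, and they show that $S$ is Ohmic. Condition (8) then holds for $a<3/4$, and Result 2 forces $\kappa=0$.

Often two temperatures $T_1<T_2$ are already incompatible. If the noise is white at both, (P1) gives $\gamma(T_2)<\gamma(T_1)$.

Now take $\kappa>0$ and fix $\delta>0$. For small $\nu$, all modes below $\nu$ have $\Pr(Y_{\theta T_2}\le1+\delta)\ge1-\delta$. Therefore

$$G(\nu,T_2)\ge(1-\delta)\,G_0\Big(\frac\nu{1+\delta}\Big)\ge(1-\delta)\,G\Big(\frac\nu{1+\delta},T_1\Big).$$

Letting $\delta\to0$ gives $\gamma(T_2)\ge\gamma(T_1)$, a contradiction.

For $-4<\kappa<0$ the same inequality holds as $\nu\to\infty$, up to a bounded additive term from the low modes. This gives the same contradiction when $\nu_c=\infty$.

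**Result 4.** *For $\kappa\ne0$, no spectral density gives white noise on a band for all $T\in\mathcal T$, and none gives white noise on the whole axis at two temperatures. For $\kappa>0$, none does so even on a band at two temperatures.*

### C. One temperature: the super-Ohmic piece

A bath may still be tuned to a single temperature. For $\kappa>0$, the condition $\tilde\gamma=\gamma$ is a Volterra equation of the first kind for $S$. In Appendix B we reduce it to one of the second kind and solve it.

**Result 5.** *Let $\kappa>0$. There is $g_*(\kappa)>0$ such that, on the band where $g(\omega)<g_*$, exactly one positive measure $S$ gives $\tilde\gamma\equiv\gamma$. It has the density*

$$S(\omega)=M\gamma\,\omega\,\Big[1+6(3+\kappa)\,AT\omega^\kappa+O\big(g(\omega)^2\big)\Big].\tag{18}$$

This confirms the exponent found in Ref. [10], but the coefficient is $6(3+\kappa)$ rather than 6, and no temperature-independent correction appears.

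The coefficient has two sources. A line has weight $\mathbb EY_g^{-2}=1-12g+\dots$, which contributes 12. Its mean frequency is displaced by $6g\omega$, which dilutes the spectrum and contributes $6(1+\kappa)$. The displacement is missed if each mode is kept at its bare frequency.

### D. The band cannot always be removed

Suppose that white noise on the whole axis is possible at one temperature for a sequence $\kappa_j\to\infty$. Choose units with $g=\omega^{\kappa_j}$ and $G(\nu)=\nu^3$. Regard the solutions $\sigma_j$ as measures in the $(\omega,g)$ plane.

By (P1), $\Pr(\omega Y_g\le CW)\ge\frac12$, so $\sigma_j(W\le R)\le CR^3$. By (P2), the modes with $W>R\ge2$ contribute at most $C\nu^7R^{-4}$ to $G(\nu)$. The modes with $W\le R$ lie in a compact set independent of $j$.

A subsequence therefore converges to a measure $\sigma_\infty$ that still has $G(\nu)=\nu^3$. It is supported on the limit of the curves $g=\omega^{\kappa_j}$, namely

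$$\{g=0,\ \omega\le1\}\cup\{\omega=1\}.$$

Above $\nu=1$, only the modes with $\omega=1$ and $g>0$ contribute. By Eq. (6),

$$3\nu^2=\sum_{n\ {\rm odd},\ n<\nu}\frac{I(u)\,w_n(u)}{n\,f'(u)}\,\ell(u)\,\Big|_{f(u)=\nu/n},\qquad\ell(u)=\int\frac{e^{-u/g}}{Z(g)}\,d\sigma_\infty ,\tag{19}$$

where the last integral runs over those modes.

For $1<\nu<3$ only the term $n=1$ is present. Thus $\ell$ is finite for arbitrarily small $u$ and is not zero. Being a Laplace transform, it is analytic and positive for all $u>0$.

The term $n=1$ is then analytic for all $\nu>1$. It equals $3\nu^2$ on $(1,3)$, and hence everywhere. But the third harmonic adds a strictly positive amount for $\nu>3$, which contradicts Eq. (19).

**Result 6.** *There is $\kappa_0<\infty$ such that for $\kappa>\kappa_0$ no spectral density gives white noise on the whole axis, even at one temperature.*

### E. Strongly nonlinear low-frequency modes

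For $\kappa<0$ the slow modes are almost purely quartic.

First let $-4<\kappa<0$. Put $\alpha=1+\kappa/4$ and take $S=s_0\,\omega^{1+3\kappa/4}$. In the variable $v=\omega g^{1/4}/\nu$, Eq. (7) becomes

$$G=\frac{s_0\,\nu^3}{M\alpha(AT)^{3/4}}\int_0^\infty v^2\,\Pr\big(g^{-1/4}Y_g\le1/v\big)\,dv .$$

As $\nu\to0$ at fixed $v$, we have $g\to\infty$. By (P2) the integrand is bounded by $\min(v^2,Cv^{-5})$, so the integral tends to $\frac13\mathbb EY_\infty^{-3}=\frac13\Phi_\infty$.

Next consider any bath with $b/m^2\ge B>0$ for all modes below some frequency. This includes $\kappa\le-4$, and in particular a constant quartic coefficient.

Fix $\nu_1$ with $G(\nu_1,T)<\infty$. For small $\nu$, the modes with $\omega\le\nu$ have $g\ge1$, $\nu_1/\omega\ge2$ and $\omega g^{1/4}\ge(BT)^{1/4}$. The two bounds in (P2) give

$$\Pr(\omega Y_g\le\nu)\le C\nu^7\,\Pr(\omega Y_g\le\nu_1).$$

Integrating over $\sigma$ gives $G(\nu,T)\le C\nu^7\,G(\nu_1,T)$.

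**Result 7.** *For $-4<\kappa<0$, the sub-Ohmic density $S=s_0\omega^{1+3\kappa/4}$ has the static friction*

$$\gamma_s(T)=\frac{s_0\,\Phi_\infty}{M(1+\kappa/4)(AT)^{3/4}}$$

*at every temperature. If $b/m^2$ is bounded below at low frequency, then $G=O(\nu^7)$ and the static friction vanishes, whatever the couplings.*

In the second case, for any bath with a finite noise variance, $\Delta=\frac2\pi\int\nu^{-4}dG$ is finite. By Eq. (16), the long-time average of the velocity correlation is $T/[M(1+\Delta)]$. A free probe then moves ballistically, with effective mass $M(1+\Delta)$.

## IV. SUMMARY

We have solved the inverse problem for the noise spectrum of a quartic bath at arbitrary nonlinearity. Under a mild moment condition, the spectrum in any temperature window determines the bath. The baths that are Markovian in such a window are exactly the Ohmic ones whose anharmonicity $b/(m^2\omega^4)$ is distributed independently of frequency. Their friction is given in closed form by Eq. (14).

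The super-Ohmic correction of Ref. [10] is exact in a more limited sense. With the coefficient in Eq. (18), it is the first term of the unique solution on a band at one temperature. That solution always fails at a second temperature, and for steep profiles it cannot be extended to all frequencies. When the slow modes are strongly nonlinear, friction is obtained from a sub-Ohmic density or is absent altogether.

Two single-temperature questions remain open. We have not decided whether the whole axis can be reached for $0<\kappa\le\kappa_0$, or whether an exactly flat band exists for $-4<\kappa<0$. The quenched bath of Ref. [10] has not been considered.

## V. APPENDIX

### A. Properties of a single mode

For an orbit of amplitude $q_0$, with $u=q_0^2/2+q_0^4$, the period integral is

$$\frac1{f}=\frac2\pi\int_0^{\pi/2}\frac{d\varphi}{\sqrt{1+2q_0^2(1+\sin^2\varphi)}} .$$

Thus $f$ is analytic, $f'>0$, $f=1+3u+O(u^2)$, and

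$$\max(1,cu^{1/4})\le f\le(1+16u)^{1/4}.$$

It follows that $I=u-\frac32u^2+O(u^3)$ is concave and is comparable to $u(1+u)^{-1/4}$. Likewise $Z=g^2(1-3g+\dots)$ is comparable to $g^2(1+g)^{-1/4}$.

Concavity gives $uI'\le I$. An integration by parts then yields

$$\mathbb Eu=\frac gZ\int_0^\infty(I+uI')\,e^{-u/g}du\le2g.\tag{20}$$

The nome increases with $u$ and satisfies $Q\le\min(e^{-\pi},Cu)$. Hence $w_n\le Cn^2Q^{n-1}$ and $w_1\ge\frac12$.

*Proof of (P1).* We have $\ln f\le4u$, $\sum w_n\ln n\le Cu$ and $\sum nw_n\le C$. With Eq. (20) these give the two moment bounds. Continuity in $g$ follows from Eq. (6) for $g>0$, and from the first moment bound at $g=0$.

The derivative of $\ln[Q^n/(1+Q^n)^2]$ with respect to $\ln Q$ is $n(1-Q^n)/(1+Q^n)$, which increases with $n$. Every partial sum of the $w_n$ therefore decreases with $u$. Since $f$ increases, the function

$$F_x(u)=\sum_{n\le x/f(u)}w_n(u)$$

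is nonincreasing. For $x>1$ it is not constant. Consequently

$$\partial_g\Pr(Y_g\le x)=g^{-2}\,{\rm Cov}\big(u,F_x(u)\big)<0 .$$

*Proof of (P2).* For $g\ge1$, $Z$ is comparable to $g^{7/4}$. The event $Y_g\le x$ implies $u\le Cx^4$, and $\int_0^{Cx^4}I\,du\le Cx^7$. This is the upper bound.

For $x\ge2$, the event contains $\{n=1,\ u\le x^4/32\}$. Its unnormalised weight is at least $c\min(x^4,g)^{7/4}$, which is the lower bound.

As $g\to\infty$, $u/g$ tends in law to a Gamma variable $\zeta$ of shape $7/4$. Also $Q\to e^{-\pi}$ and $f\sim\pi u^{1/4}/K_0$, where $K_0=K(1/\sqrt2)$. Thus $Y_\infty=\pi n\zeta^{1/4}/K_0$, with $n$ independent of $\zeta$ and $\Pr(n)\propto n^2\,{\rm sech}^2(n\pi/2)$.

*Proof of (P3).* The case $\theta=0$ is trivial. Otherwise the probability is the ratio

$$\frac{\int IF_x\,e^{-\beta u/\theta}du}{\int I\,e^{-\beta u/\theta}du}.$$

Write $\beta=\beta_1+i\beta_2$. The numerator is at most $Z(\theta/\beta_1)$ in modulus. Using $|e^{i\varphi}-1|\le|\varphi|$ and Eq. (20), the denominator is at least $Z(\theta/\beta_1)(1-2|\beta_2|/\beta_1)$ in modulus. This proves the claim.

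*Proof of Eq. (15).* For small $g$, $\mathbb Eu=2g+O(g^2)$, $\mathbb Eu^2=O(g^2)$ and $w_1=1+O(u^2)$. Hence

$$\mathbb EY_g^{-p}=1-6pg+O(g^2).$$

For large $g$, the upper bound in (P2) makes $(g^{-1/4}Y_g)^{-3}$ uniformly integrable. With $\Gamma$ here denoting Euler's function, we obtain

$$\Phi_\infty=\mathbb EY_\infty^{-3}=\frac{(K_0/\pi)^3}{\Gamma(7/4)}\;\frac{\sum_{n\ \rm odd}n^{-1}\,{\rm sech}^2(n\pi/2)}{\sum_{n\ \rm odd}n^{2}\,{\rm sech}^2(n\pi/2)} .$$

### B. The super-Ohmic density

Constants in this subsection may depend on $\kappa>0$. Put $x=\ln\nu$, $s=\ln\omega$ and $g_s=ATe^{\kappa s}$. Introduce the unknown $r$ by

$$\frac{S}{M\gamma\omega}=\frac{Z(g_s)}{g_s^2}\,r(s).$$

At first $r$ may be a measure. Let $u(y)$ be the inverse of $y=\ln f(u)$, so that $u(y)\ge y/4$ and $u'(0)=1/3$.

By Eqs. (6) and (7), the condition $\tilde\gamma=\gamma$ reads $\mathcal Br=1$, where

$$\mathcal Br(x)=\int r(s)\,ds\;g_s^{-2}\sum_nh_n(y_n)\,e^{-u(y_n)/g_s},\qquad y_n=x-s-\ln n .\tag{21}$$

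Here $h_n(y)=n^{-3}e^{-3y}\,I(u)\,w_n(u)\,u'(y)$ for $y\ge0$, and $h_n=0$ for $y<0$.

*Bounds on the kernel.* Put $\eta=\frac14\ln(1+16u)$. By Eq. (4), $Q$ and $y-\eta$ are smooth functions of $e^{-2\eta}\in[0,1]$. Moreover $dy/d\eta$ is positive and tends to 1. So $u$, $I$, $Q$ and their $y$-derivatives grow at most exponentially in $y$.

Since $I=O(y)$ and $Q=O(y)$ near $y=0$, and $Q\le e^{-\pi}$, we obtain for $j\le2$

$$h_1(y)=\frac y9+O(y^2),\qquad|h_1^{(j)}|\le Ce^{Cy},\qquad|h_n^{(j)}|\le C2^{-n}y^{3-j}e^{Cy}\quad(n\ge3).\tag{22}$$

*Reduction to the second kind.* Apply $L=(1+3g_x\partial_x)^2$ to Eq. (21), and note that $g_x=g_sn^\kappa e^{\kappa y_n}$. The kink of $h_1$ at the origin produces

$$9h_1'(0)\,\delta(x-s)=\delta(x-s).$$

The terms with $n\ge3$ produce no delta function. For $y=y_n>0$ and $g=g_s$, the $n$th term becomes

$$g^{-2}e^{-u/g}\,\big(\phi_n+3gn^\kappa e^{\kappa y}\partial_y\big)^2h_n,\qquad\phi_n=1-3n^\kappa e^{\kappa y}u'(y).$$

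The operator $L$ has been chosen so that $\phi_1(0)=0$. By Eq. (22), the $n$th term is therefore bounded by

$$Cn^{2\kappa}2^{-n}g^{-2}\times\begin{cases}(y^3+gy+g^2)\,e^{Cy-y/4g},&n=1,\\ (y^3+gy^2+g^2y)\,e^{Cy-y/4g},&n\ge3.\end{cases}$$

For small $g$, both expressions are at most $Cn^{2\kappa}2^{-n}e^{-y/5g}$. Since $g_s\le g_x$ for $s\le x$, we conclude that

$$L\mathcal Br=r+\mathcal Rr,\qquad |\mathcal R(x,s)|\le Ce^{-(x-s)},\qquad\int_{-\infty}^x|\mathcal R(x,s)|\,ds\le Cg_x,\tag{23}$$

where the kernel of $\mathcal R$ vanishes for $s>x$. Choose $g_*$ so small that these bounds hold and $Cg_*\le\frac14$.

*Existence.* The Neumann series gives a unique bounded solution of $r+\mathcal Rr=1$. It satisfies $|r-1|\le\frac13$, so it is positive.

Equation (22) shows that $\mathcal Br$ is bounded. Also $L(\mathcal Br-1)=0$. In the variable $\Lambda=1/g_x$ we have $L=(1-3\kappa\partial_\Lambda)^2$, whose null solutions are $(c_1+c_2\Lambda)e^{\Lambda/3\kappa}$. Only the zero solution is bounded as $\Lambda\to\infty$. Hence $\mathcal Br=1$.

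*Uniqueness.* Let $r$ be any positive measure with $\mathcal Br=1$ on the band. By Section III A, $G_0$ is finite there. By (P1), $G_0(\omega)\le2G(2\omega,T)\le C\omega^3$ for small $\omega$.

Thus, below any point of the band, the masses that $r$ gives to unit intervals are uniformly bounded. By Eq. (23), $\mathcal Rr$ is bounded there. Then $r=1-\mathcal Rr$ is a bounded function, and it coincides with the solution just constructed.

*Expansion.* With $Y=nf(u)$, Eq. (21) gives for $j=0,1$

$$\mathcal B[g^j]=\Lambda^{2-j}\int_0^\infty du\;I(u)\sum_nw_n(u)\,Y^{(2-j)\kappa-3}\,e^{-\Lambda uY^\kappa}.$$

The terms with $n\ge3$ sum to $O(\Lambda^{-2})$, as do their first two $\Lambda$-derivatives. For $n=1$, the substitution $\xi=uf(u)^\kappa$ gives a Laplace integral. Its expansion by Watson's lemma [15] may be differentiated in $\Lambda$.

Using $I=u-\frac32u^2+\dots$ and $f=1+3u+\dots$, we find

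$$\mathcal B[1]=1+\big[-3+6(2\kappa-3)-18\kappa\big]g+O(g^2)=1-(21+6\kappa)g+O(g^2),$$

$$\mathcal B[g]=g+O(g^2).$$

Therefore $r_1=1+(21+6\kappa)g$ satisfies $(1+\mathcal R)r_1=L\mathcal Br_1=1+O(g^2)$. Because $g_s$ is increasing, the Neumann series preserves this error bound, so $r=r_1+O(g^2)$. Multiplying by $Z/g^2=1-3g+O(g^2)$ gives Eq. (18).
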